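# Dynamic Isomorphism of Plane Graphs in $\tilde O(n^{2/3})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two plane graphs can be tested for isomorphism in linear time. When the graphs change one edge at a time, no published method that we know of improves on running this test again. This paper gives a randomized data structure that maintains the answer in $\tilde O(n^{2/3})$ amortized time per operation. The same bound holds for 3-connected planar graphs given without an embedding. The degrees are unrestricted, and no pair of corresponding vertices is supplied. The data structure maintains a small set of anchors that every isomorphism must respect, and a query halves this set repeatedly. The analysis rests on an amplification property of the sphere: if the graphs are not isomorphic, then random walks of length about $\lambda^2$ expose the difference from an $\Omega(\lambda/n)$ fraction of the candidate pairs.

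## I. Introduction

### A. Motivation

Isomorphism of planar graphs has been solvable in linear time since the work of Hopcroft and Wong [2]. Its core is the comparison of embedded graphs, since a 3-connected planar graph has only one embedding up to reflection [4]. Planarity testing is also solvable in linear time, and for it dynamic algorithms do much better than recomputation: first $O(n^{2/3})$ time per update [5], and now polylogarithmic time [6]. It is natural to ask whether isomorphism behaves similarly.

There are two obstacles. First, moving a single edge can change the image of almost every vertex, so the isomorphism cannot be stored and repaired. Second, large regions can look the same everywhere, as in a grid or a long tube. Local fingerprints then leave many candidate alignments, and a wrong one may fail in only a few places.

### B. Summary of Contributions

The contributions of this paper are the following.

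- It maintains isomorphism of two plane graphs in $\tilde O(n^{2/3})$ amortized time per operation. More generally, it achieves update time $\tilde O(n^{2\alpha})$ and query time $\tilde O(n^{1-\alpha})$ for every fixed $0<\alpha\le 1/3$.
- It obtains the same bounds for abstract planar graphs that are 3-connected whenever a query is made.
- It shows how to maintain a small set that all isomorphisms preserve. Whenever the method produces no such set, the graphs are so symmetric that the query can be answered directly.
- It shows how to examine all remaining alignments at once, in $\tilde O(n^{1-\alpha})$ time.

Abstract planar graphs that are not 3-connected are not treated here.

### C. Related Work

Hopcroft and Tarjan [1] compare 3-connected planar graphs in $O(n\log n)$ time by partition refinement, starting from vertex degrees and face lengths. We use their observation that these local data suffice on the sphere. Linear-time algorithms appear in [2] and, for any fixed surface, in [3]. All of these are static.

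Dynamic isomorphism has mostly been studied in descriptive complexity. Etessami treats trees [7], and Mehta treats 3-connected planar graphs [8]. Datta, Khan, Tschirbs, Vortmeier, and Zeume recently placed planar graph isomorphism in DynFO [9]. These results give constant parallel time with polynomially large auxiliary data, but no sublinear bound on the work. In one dimension, equality of dynamic strings can be maintained in polylogarithmic time [10].

Several of our tools come from elsewhere. Selecting positions by content, so that two copies select the same ones, goes back to Manber's anchors for files [11]. Our enumeration of translates resembles coset enumeration [12]. Amplifying a few violations by walks is the powering step of Dinur [13], and the square-root growth of cuts under powering is studied by Kwok and Lau [14]. We also use tree–cotree decompositions [15], Hurwitz's counting argument for branched covers, and the stopping argument of Hoffmann-Jørgensen [16]. We prove the versions that we need.

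### D. Organization

Section II defines the problem. Section III states the results and derives the main theorem from two propositions. Section IV concludes. The remaining proofs are in the appendices.

## II. Problem Setting

### A. Flag Graphs

A *flag graph* is a finite set of *flags* with three fixed-point-free involutions $g_1,g_2,g_3$. We write $xg_i$ for the image of $x$, and $xu$ for its image under a word $u$ in the $g_i$. We also view a flag graph as a cubic multigraph with edges $\{x,xg_i\}$.

For $i\ne j$, the edges of $g_i$ and $g_j$ form disjoint even cycles. These are the *cells* of *kind* $\{i,j\}$. Each flag lies on three cells, and each edge on two. Attaching a disc to every cell gives a closed surface. The flag graph is *spherical* if all components of this surface are spheres. An *isomorphism* is a bijection that commutes with the $g_i$.

A connected plane graph with at least one edge has a standard representation of this form (see [3]). A flag is an edge together with one of its ends and one of its sides. The involutions change the end, change the side, and pass to the other edge at the same corner. The cells correspond to the vertices, edges, and faces. Isomorphisms of flag graphs are exactly the isomorphisms of graphs embedded in the sphere, with reflections allowed.

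### B. Updates and Queries

We maintain two disjoint spherical flag graphs $G$ and $H$ with $n$ flags in total. An *update* creates or destroys $O(1)$ flags and changes $O(1)$ values of the involutions, and it leaves both graphs spherical. Inserting an edge in a face, deleting or contracting an edge, and splitting a vertex are all updates.

A *query* asks whether $G$ and $H$ are isomorphic. Both must be connected at that moment, but not between queries. Graphs of different sizes are rejected immediately, so at a query we assume
$$|G|=|H|=\nu\triangleq n/2 .$$

We keep each cell in a balanced tree that supports splitting, joining, and reversal, and we keep the cells sorted by length. This costs $O(\log n)$ time per update and gives the three cell lengths at any flag in $O(\log n)$ time.

**Example 1.** Let $G$ and $H$ be prisms over a $k$-gon with $k$ large, and insert a diagonal in one side face of each. Every isomorphism must match the two diagonals. Moving the diagonal of $H$ to a distant face takes two updates and forces an entirely different isomorphism. ◊

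### C. Anchor Sets

A set $X\subseteq G\cup H$ is an *anchor set* if every isomorphism from $G$ to $H$ maps $X\cap G$ onto $X\cap H$. An anchor set with $|X\cap G|\ne|X\cap H|$ therefore proves that the graphs are not isomorphic.

Anchor sets are closed under Boolean operations. Every *translate* $Xu$ of an anchor set is an anchor set, and it has as many flags in each graph as $X$. The flags with prescribed cell lengths also form an anchor set.

A *split* of an anchor set is a nonempty proper subset that is again an anchor set. Either the split or its complement in the set has at most half the size.

**Example 1 (continued).** The eight flags of the two diagonals form an anchor set. Without the diagonals, the flags of a prism fall into three orbits of equal size. Every nonempty anchor set then has at least $n/3$ flags. ◊

### D. Performance Metric

We count word-RAM operations, and $\tilde O$ hides factors polylogarithmic in $n$. The sequence of operations is fixed independently of our random choices. "With high probability" means with probability at least $1-n^{-c}$, for any constant $c$ chosen in advance.

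We rebuild everything whenever the number of updates reaches a small constant times $n$. Between rebuildings, $n$ changes by less than ten percent, and we fix
$$\lambda\triangleq\lceil n^\alpha\rceil,\qquad t\triangleq 2\lambda^2,\qquad b\triangleq\lceil C\log n\rceil,$$
where $C$ is a large constant depending on $c$. We assume that $n$ exceeds a suitable constant, since smaller instances can be solved directly.

## III. Main Results

**Theorem 1.** *Fix $0<\alpha\le1/3$. Isomorphism of two plane graphs can be maintained with amortized update time $\tilde O(n^{2\alpha})$ and query time $\tilde O(n^{1-\alpha})$. Preprocessing time and space are $\tilde O(n^{1+2\alpha})$. The time bounds and each answer hold with high probability. In particular, $\alpha=1/3$ gives $\tilde O(n^{2/3})$ amortized time per operation.*

The data structure has two parts. The first supplies a small anchor set. Example 1 shows that such a set need not exist, so this part is also allowed to answer the query itself.

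**Proposition 2.** *There is a data structure with amortized update time $\tilde O(\lambda^2)$ that, at a query, spends $\tilde O(n/\lambda)$ time and returns with high probability either the correct answer or a nonempty anchor set of at most $n/\lambda$ flags.*

The proof is in Appendix D. The second part shrinks the anchor set.

**Proposition 3.** *There is a data structure with amortized update time $\tilde O(\lambda^2)$ that supports the following operation, called a round. The input is a nonempty anchor set $X$ with $|X|\le n/\lambda$ and $|X\cap G|=|X\cap H|$. The round returns either "isomorphic" or a nonempty anchor set of at most $|X|/2$ flags. With high probability, it takes $\tilde O(n/\lambda)$ time and returns "isomorphic" only if that is correct. These guarantees hold for $O(\log n)$ successive rounds, where the first input is independent of this data structure's randomness and each later input is the previous output.*

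The proof is in Appendix E. Both data structures take $\tilde O(n\lambda^2)$ time and space to build.

*Proof of Theorem 1.* At a query, apply Proposition 2. If it returns an anchor set, repeat the following. Answer "not isomorphic" if the set has different numbers of flags in $G$ and $H$, and otherwise run a round. A set consisting of one flag is unbalanced, so there are at most $\log_2 n$ rounds. Rebuilding adds $\tilde O(\lambda^2)$ amortized time per update. ∎

**Example 2.** Let the graphs be long tubes of constant circumference that differ in one place. A random walk of $\lambda^2$ steps travels a distance of about $\lambda$. About $\lambda$ starting points therefore reach the difference, and about $n/\lambda$ samples are needed to find one of them. On the other hand, an update alters about $\lambda^2$ steps in a table of these walks. Balancing the two costs gives the exponent $2/3$. Lemma 9 shows that no pair of plane graphs amplifies worse than this. ◊

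The theorem extends to graphs given without an embedding.

**Corollary 4.** *Consider two initially edgeless graphs on $O(n)$ vertices, subject to edge deletions and to edge insertions that preserve planarity. Isomorphism queries, asked when both graphs are 3-connected, can be answered with high probability in $\tilde O(n^{2/3})$ amortized time per operation.*

*Proof.* Holm and Rotenberg [6] deterministically maintain an embedding of such a graph in $O(\log^3n)$ amortized time per operation. Their embedding changes by an amortized $O(\log n)$ flips per operation. A flip cuts out a subgraph at $O(1)$ corners, possibly reflects it, and glues it back. Reflection does not alter the involutions inside the subgraph, so a flip is an update in our sense. By Whitney's theorem [4], two 3-connected planar graphs are isomorphic exactly when their embeddings are isomorphic up to reflection. Now apply Theorem 1. ∎

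## IV. Conclusion

Isomorphism of plane graphs can be maintained in $\tilde O(n^{2/3})$ amortized time without ever storing an isomorphism. Planarity enters only through Lemmas 5 and 6. Both use the topology of the sphere, so the proof does not extend as it stands to other surfaces. We do not claim that the exponent is optimal. Improving it by this method would require a faster substitute for random walks on thin graphs, as well as a cheaper way to maintain the first anchor set.

## Appendix A: Two Properties of the Sphere

Let $T$ be a spanning tree of $G$. A *lift* of $T$ is a map $\varphi:G\to H$ such that $\varphi(xg_i)=\varphi(x)g_i$ on every edge of $T$. A lift is determined by its value at any one flag, and that value is arbitrary. The graphs of the $\nu$ lifts therefore partition $G\times H$.

**Lemma 5.** *Choose a flag $x_C$ on every cell $C$ of $G$, and let $\varphi$ be a lift of $T$. Suppose that, for all but at most one $C$, the cell of the same kind through $\varphi(x_C)$ has the same length as $C$. Then $\varphi$ is an isomorphism.*

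*Proof.* Call an edge $\{x,xg_i\}$ good if $\varphi(xg_i)=\varphi(x)g_i$. The edges outside $T$ form a spanning tree of the dual graph, whose vertices are the cells. Root this tree at the exceptional cell, or anywhere if there is none. Process the other cells from the leaves upward.

When we reach $C$, all its edges are good except possibly the edge $e$ leading to its parent. Walk from $x_C$ around $C$ in both directions, up to the two ends of $e$. The images of these walks follow the cell through $\varphi(x_C)$. That cell has the same length as $C$, so $e$ is good too.

Thus $\varphi$ commutes with all $g_i$. It is onto because $H$ is connected, and it is bijective because $|G|=|H|$. ∎

**Lemma 6.** *Let a connected spherical flag graph $G$ be partitioned into at most $M$ classes that are permuted by each $g_i$. Suppose that, for each kind of cell, $\min\{\text{length},36M+1\}$ is constant on every class. Then at most two cells are longer than $36M$.*

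*Proof.* Call such cells long, and let $B$ be their number. All cells have even length, so the planar graph $G$ is bipartite. Intersect the classes with its two sides, obtaining $k\le2M$ nonempty classes. The $g_i$ permute these transitively and without fixed points. Hence each class has $N=|G|/k$ flags, and the classes form a connected flag graph. If this quotient has $r$ cells, its Euler characteristic is $\chi=r-k/2\le2$.

Consider the $j$th cell of the quotient. If the cells of $G$ above it are long, put $d_j=\infty$. Otherwise they all wind around it the same integer number $d_j$ of times, and there are $N/d_j$ of them. Euler's formula for $G$ reads $B+\sum_jN/d_j-Nk/2=2$, that is,
$$B-2=N\Big(\sum_{j=1}^r(1-1/d_j)-\chi\Big).$$

Suppose $B\ge3$. Then the bracket is positive, and one summand equals $1$. The other summands lie in $\{0,\frac12,\frac23,\frac34,\dots\}\cup\{1\}$. Their sum is at least $1/2$ if it is positive, and at least $7/6$ if it exceeds $1$. Since $\chi\le2$ is an integer, the bracket is at least $1/6$. Thus $B>N/6\ge|G|/(12M)$. But the cell lengths add up to $3|G|$, so $B<|G|/(12M)$, a contradiction. ∎

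## Appendix B: Analysis of Random Words

A *random word* has independent letters. Each letter is $g_i$ with probability $1/8$ for each $i$, is a special letter $*$ with probability $1/(8\lambda)$, and is the identity otherwise. The length is $t$ unless stated otherwise. We write $w[j]$ for the prefix of length $j$.

The letter $*$ fixes every flag. The *label* $\ell(x)$ of a flag is the triple of its cell lengths, each capped at $\lambda+1$, written as a string of $\beta=O(\log n)$ bits. The *checksum* of $x$ under $w$ is the XOR of $\ell(xw[j])$ over the positions $j$ that hold $*$. Isomorphisms preserve checksums.

More generally, let the letters act as involutions on a finite set $\Omega$, with fixed points allowed. Let $A$ be the transition matrix of one random letter. It is symmetric, and its eigenvalues lie in $[0,1]$ because the identity has probability at least $1/2$. Define
$$\mathcal E(f)\triangleq\langle f,(I-A)f\rangle=\sum_{\text{edges }\{p,q\}}\frac{(f(p)-f(q))^2}{r_{pq}},$$
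where the resistance $r_{pq}$ is $8$ for a $g_i$-edge and $8\lambda$ for a $*$-edge. If $f$ drops by $\delta$ along a walk of total resistance $\rho$, then the terms along that walk sum to at least $\delta^2/\rho$, by the Cauchy–Schwarz inequality.

The first lemma is a standard bound on returns.

**Lemma 7.** *Suppose that $*$ acts trivially, $\Omega$ is connected, and $|\Omega|=N$. For any $p\in\Omega$ and a random word $w$ of length $k$, the expected number of pairs $(i,j)\in\{1,\dots,k\}^2$ with $pw[i]=pw[j]$ is at most $2k(8\sqrt k+2k/N)$.*

*Proof.* Fix $q\in\Omega$, and put $f=\sum_{j=0}^{k-1}A^j\mathbf 1_q$ and $a=f(q)$. By the Markov property, it suffices to show that $a\le8\sqrt k+2k/N$.

The values of $f$ sum to $k$, so fewer than $2k/a$ of them exceed $a/2$. If $a>2k/N$, there is thus a path of at most $2k/a$ edges from $q$ to a point where $f\le a/2$. This gives $\mathcal E(f)\ge a^3/(64k)$. On the other hand, $\mathcal E(f)=\langle f,\mathbf 1_q-A^k\mathbf 1_q\rangle\le a$. Hence $a\le8\sqrt k$. ∎

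For $S\subseteq\Omega$, let $Z(u)\triangleq|Su\setminus S|$ be the number of points of $S$ that the word $u$ moves out of $S$. Its mean
$$Q_j\triangleq\mathbb E\,Z(w[j])=\langle\mathbf 1_S,(I-A^j)\mathbf 1_S\rangle$$
is nondecreasing in $j$. Put $Q\triangleq Q_t$. We can store only a few words, so we need a single word to be typical with constant probability.

**Lemma 8.** *If $*$ maps $S$ to itself, then $Z(w)\ge Q/2$ with probability at least an absolute positive constant.*

*Proof.* Assume $Q>0$. We have $Z(uv)\le Z(u)+Z(v)$ and $Z(v^{-1})=Z(v)$, so also $Z(uv)\ge Z(u)-Z(v)$. Every single letter has $Z\le8Q_1\le8Q$.

Let $p$ be the probability that some prefix has $Z\ge8Q$. Condition on the first such prefix. By Markov's inequality, the remaining suffix has $Z<4Q$ with probability at least $3/4$, and in that case $Z(w)>4Q$. Hence $3p/4\le1/4$, so $p\le1/3$.

Now cut $w$ from left to right, ending each segment as soon as its own $Z$ reaches $8Q$. Every segment has $Z\le16Q$, and at least $k$ segments are completed with probability at most $3^{-k}$. Thus $\mathbb P(Z(w)>16kQ)\le3^{-k}$, and $\mathbb E\,Z(w)^2=O(Q^2)$. The Paley–Zygmund inequality finishes the proof. ∎

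Call a pair $(x,y)\in G\times H$ *matching* if its three exact cell lengths agree. The next lemma is the amplification property.

**Lemma 9.** *Suppose $G$ and $H$ are not isomorphic. Let $R$ be a set of at least $\nu m/2$ matching pairs, and let $w$ be a random word. With probability at least an absolute positive constant, there are at least $m\lambda/8192$ pairs $(x,y)\in R$ such that $(xw,yw)\notin R$ or the checksums of $x$ and $y$ differ.*

*Proof.* Take $\Omega=G\times H\times\{0,1\}^\beta$. Let $g_i$ act on the first two coordinates, and let
$$(x,y,z)*=(x,\ y,\ z\oplus\ell(x)\oplus\ell(y)).$$
Put $S=R\times\{0\}$. Then $*$ fixes $S$, and $Z(w)$ counts the pairs in the statement. By Lemma 8, it suffices to prove $Q\ge m\lambda/4096$. We may assume $Q<m\lambda/256$.

Let $f=A^{t/2}\mathbf 1_S$, and let $D$ be the set of points where $|f-\mathbf 1_S|>1/4$. We have $\|f-\mathbf 1_S\|_1=2Q_{t/2}\le2Q$. Also $a^t(1-a)\le(1-a^t)/t$ for $a\in[0,1]$. Therefore
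$$|D|\le8Q,\qquad \mathcal E(f)\le Q/t.\tag{1}$$
The projection of the walk to $G\times H$ is doubly stochastic, so
$$\sum_zf(x,y,z)\le1\quad\text{for all }(x,y).\tag{2}$$

Fix a spanning tree $T$ and flags $x_C$ as in Lemma 5. Since $\lambda\le\nu$, the set $S\setminus D$ has at least $\nu m/4$ points. Hence at least $m/4$ lifts contain a pair $p$ with $f(p,0)\ge3/4$. None of these lifts is an isomorphism. By Lemma 5, each contains a pair $(x_C,y)$ whose two cells of the kind of $C$ have different lengths.

For each of these lifts, form a walk $W$ in $\Omega$. It starts at $(p,0)$, follows the lift to $(x_C,y,0)$, and continues in one of two ways.

- If one of the two lengths is at most $\lambda$, then the labels differ, and $W$ takes the $*$-edge. By (2), $f\le1/2$ at one end of this edge.
- If both lengths exceed $\lambda$, then $W$ follows $C$ for $\lambda$ more steps. The pairs it visits are not matching, so they lie outside $S$. Either $f\le1/2$ at one of them, or all $\lambda$ of them lie in $D$.

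Together, the walks use each vertex and each edge at most four times. Indeed, the lifts are disjoint, the continuations along any one cell $C$ are disjoint, and a flag lies on three cells. By (1), the walks make at most $32Q<m\lambda/8$ visits to $D$ in total. So at least $m/8$ walks make fewer than $\lambda$ such visits.

Each of these walks reaches a point with $f\le1/2$. Take the first such point, and the last earlier point with $f\ge3/4$. All points strictly between them lie in $D$. This part of the walk thus has at most $\lambda$ edges, at most one of which is a $*$-edge. Its resistance is at most $16\lambda$, and $f$ drops by at least $1/4$ along it. Summing over the walks and using (1),
$$\frac{4Q}{t}\ge4\mathcal E(f)\ge\frac m8\cdot\frac1{256\lambda}.$$
Since $t=2\lambda^2$, this gives $Q\ge m\lambda/4096$. ∎

## Appendix C: Maintaining Walks

We *store* a word $w=a_1\cd<!---->ots a_k$, with $k=\tilde O(\lambda^2)$, as follows. Create a node $(x,j)$ for each flag $x$ and each $0\le j\le k$, and link $(x,j-1)$ to $(xa_j,j)$. The letters are permutations, so the nodes form $n$ disjoint paths. Keep each path in a balanced tree, augmented with XORs of the labels at the positions of $*$. We can then compute $xw[j]$, $xw[j]^{-1}$, and the checksum of $x$ in $O(\log n)$ time.

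An update changes $O(k)$ links. It also changes $O(\lambda)$ labels, namely those on the affected cells that have length at most $\lambda$ before or after the update. With high probability, a random word has $\tilde O(\lambda)$ letters $*$. Each stored word therefore costs $\tilde O(\lambda^2)$ time per update.

A *move* is a product of $O(1)$ letters, prefixes of stored words, and inverses of such prefixes. A move and its inverse can be applied to any flag in $O(\log n)$ time.

Make each flag a *center* independently with probability $1/\lambda$, and store a random word $h$ of length $\tilde O(\lambda^2)$. The *home* of $x$ is the first center in the sequence $x,xh[1],xh[2],\dots$. The balanced trees return it, with its position, in $O(\log n)$ time.

At a query, with high probability, there are $O(n/\lambda)$ centers and every flag has a home. To see the latter, apply Lemma 7 with Markov's inequality and the Cauchy–Schwarz inequality. This shows that $k$ random letters visit $\Omega(\min\{\sqrt k,\nu\})$ distinct flags with probability at least $1/2$. So $O(\log n)$ segments of length $O(\lambda^2b^2)$ visit at least $b\lambda$ flags with high probability. One of these is a center with high probability.

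We maintain two more objects. An update changes $\tilde O(\lambda^2)$ homes, so both cost $\tilde O(\lambda^2)$ amortized time.

- For every edge $\{x,xg_i\}$ whose ends have homes, join these homes. Maintain a spanning forest of the resulting multigraph, using the deterministic algorithm of [17], which takes $O(\log^2n)$ amortized time per edge update. At a query, the centers of $G$ form a single tree, the *center tree*. Each of its edges comes with a move that takes one end to the other.
- Keep the flags with a common home in a balanced tree, and group them by rank into *slots* of at most $\lambda$ flags. There are $O(n/\lambda)$ slots. Any flag can be taken to any other flag in its slot by a move through their home.

## Appendix D: Analysis of the First Anchor Set (Proof of Proposition 2)

We work in phases. Let $\theta\triangleq n/(20\lambda)$, with $n$ measured at the start of the phase. At that time we choose a chain of anchor sets $X_0,X_1,\dots$, each defined from its predecessor by a formula. The formulas stay fixed during the phase, and we maintain the sets that they define.

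### A. Building the Chain

Let $X_0=G\cup H$. Given $X_i$, stop if $|X_i|\le8\theta$. Otherwise put $M_i\triangleq\lceil2n/|X_i|\rceil=O(\lambda)$. The *coarse label* of a flag at level $i$ is the triple of its cell lengths capped at $36M_i+1$.

List translates of $X_i$ by breadth-first search, starting with $X_i$ itself. For each listed $Y$ and each $g_j$, estimate $|Yg_j\setminus Y'|$ to within $\theta$ for every listed $Y'$. If some estimate is at most $2\theta$, record a *link* $(Y,g_j,Y')$. Otherwise append $Yg_j$ to the list. End the search when it is complete or when $M_i$ sets have been listed. Any two listed sets satisfy $|Y\setminus Y'|>\theta$.

Next, try the following two rules.

1. Estimate all pairwise intersections of listed sets to within $\theta$. If the estimate for $Y\cap Y'$ is at least $2\theta$, let $X_{i+1}$ be the smaller of $Y\cap Y'$ and $Y\setminus Y'$.
2. Fix a most frequent coarse label in each listed set, and call it the set's *reference label*. Suppose that more than $3\theta$ flags of some $Y$ have other labels. Then we can group the labels so as to divide $Y$ into two parts of at least $\theta$ flags each. Use the reference label alone if it occurs at least $\theta$ times, and otherwise add labels until their total count reaches $\theta$. Let $X_{i+1}$ be the smaller part.

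If neither rule applies, stop. Otherwise $\theta\le|X_{i+1}|\le|X_i|/2$, so there are $O(\log n)$ levels.

The listed sets of a level have total size $O(n)$. Each of the $O(M_i^2)$ estimates needs $O((|X_i|/\theta)^2\log n)$ random samples, for a total of $\tilde O(\lambda^2)$. Building the chain therefore takes $\tilde O(n)$ time, and all estimates are accurate with high probability.

### B. Maintaining the Chain

Let $c_i$ bound the number of flags that enter or leave $X_i$ in one update. Then $c_0=O(1)$. A listed translate changes by at most $c_i+O(M_i)$ flags, since each step of the search contributes $O(1)$ further changes. Also, $O(M_i)$ coarse labels change. Hence $c_{i+1}\le2c_i+O(M_i)$.

The initial sizes at least halve at each level, so
$$c_i=O\big((i+1)\,n/|X_i|\big)=O(\lambda\log n).$$
Propagating the changes along the search trees takes $\tilde O(\lambda^2)$ time per update.

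Let the phase last for $\Theta(\theta/(\lambda\log n))$ updates, with a sufficiently small constant. During the phase, each maintained set and each of its translates by one letter then changes by at most $\theta/3$ flags. At each level, at most $\theta/3$ coarse labels change. The cost of building the chain amortizes to $\tilde O(\lambda^2)$.

### C. Answering a Query

If the chain stopped because its last set had at most $8\theta$ flags, return that set. It is still nonempty and has at most $9\theta\le n/\lambda$ flags.

Otherwise neither rule applied at the last level. Write $X$ and $M$ for that level's set and parameter. In this case we also maintain the following *exception sets*:

- the set $Yg_j\setminus Y'$, for each link $(Y,g_j,Y')$;
- the flags of each listed set that do not have its reference label;
- for each pair of listed sets, the flags for which these are the first two listed sets containing them.

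All of these are anchor sets. Each is contained in a set that initially has at most $3\theta$ flags and has at most $4\theta$ throughout the phase. We keep them as dictionaries, together with a list of the nonempty ones and, for each flag, a sorted list of the sets containing it. This takes $\tilde O(\lambda^2)$ time per update. If some exception set is nonempty, return it.

Suppose all of them are empty. Then the listed sets are disjoint. There is no room for $M$ disjoint sets of their size, so the search was complete. All links are exact, so each $g_j$ permutes the listed sets. If $X$ misses $G$ or $H$, then it is unbalanced, and we answer "not isomorphic." Otherwise the listed sets partition $G\cup H$, and the coarse label is constant on each. By Lemma 6, each graph has at most two long cells, that is, cells longer than $36M$.

Observe that a lift taking one flag to a flag of the same listed set preserves all coarse labels. If $G$ has no long cell, such a lift is an isomorphism by Lemma 5, and we answer "isomorphic."

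If $G$ has a long cell $C$, fix $x_C\in C$. The graphs are isomorphic if and only if $H$ has a cell of the same kind and length that meets the listed set of $x_C$. Necessity holds because the listed sets are anchor sets. Sufficiency follows from Lemma 5, with the other long cell of $G$, if any, as the exception. The listed sets recur along a cell with period at most $2M$. We can thus test the condition by walking $2M$ steps along each long cell of $H$. ∎

## Appendix E: Analysis of a Round (Proof of Proposition 3)

In addition to the structures of Appendix C, we store $3b$ independent random words for each of the $O(\log n)$ rounds. There are $b$ *spreading words*, $b$ *probe words*, and $b$ *test words*. The input $X$ and the center tree are independent of the current round's words, and we condition on both. Let $m\triangleq|X\cap G|=|X\cap H|$. For a translate $Y$ of $X$, write $Y_G\triangleq Y\cap G$.

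Whenever we discover a split of a translate of $X$, the round ends. We evaluate the split on all $2m$ members and return the smaller part. In every case below, this takes $\tilde O(m)$ time.

### A. Covering the Graph by Translates

We first assign to each center $c$ of $G$ a translate $\Psi(c)$ that contains it. Only a few translates are *recorded*, meaning that they are written out in an array and a dictionary. Each $\Psi(c)$ is represented as a recorded translate followed by a move. We can therefore sample from it and test membership in it in $O(\log n)$ time.

Fix $s\in X_G$, and root the center tree at the home $c_0$ of $s$. Let $u_c$ be the word that takes $s$ to $c_0$ and then follows the moves of the tree to $c$. Put $T_c\triangleq X_Gu_c$. We do not compute these sets. They are useful in the analysis because they do not depend on the spreading words.

Choose $b$ independent uniform members of $X_G$, called *scouts*. Compute their images under all $u_c$, which takes $\tilde O(n/\lambda)$ time.

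Process the centers in preorder. The *proposal* at the root is $Y=Xu_{c_0}$. At any other center $c$, it is the parent's translate followed by the move along the tree edge. By induction, $Y$ contains $c$ and the images of the scouts under $u_c$. We then do the following.

1. **Reuse.** For each spreading word $v$, draw $b$ uniform pairs $(y,j)\in Y_G\times\{1,\dots,t\}$. Check whether the slot of any $yv[j]$ is *occupied*. An occupied slot holds a recorded translate $Y'$, a member $z\in Y'$, and a stored prefix that takes $z$ into the slot. In that case we obtain a move $\mu$, with four factors, such that $y\mu=z$. Set $\Psi(c)=Y'\mu^{-1}$. This set contains $y$. If it misses $c$ or the image of a scout, then $Y\cap\Psi(c)$ is a split of $Y$. Otherwise proceed to the next center.

2. **Record.** If no sampled slot was occupied, record $Y$ and set $\Psi(c)=Y$. For each spreading word $v$ and each $y\in Y_G$, draw $b$ independent uniform times $j$. Occupy the slot of each $yv[j]$ if it is free. If at least $m/1000$ slots become occupied, proceed to the next center.

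3. **Probe.** Otherwise, for each probe word $v$, draw $b\lambda$ uniform triples $(y,i,j)\in Y_G\times\{1,\dots,t\}^2$. Call a triple a *hit* if $yv[i]\in Yv[j]$. For the first $b$ hits, compare $Yv[i]$ with $Yv[j]$ in full. If they differ, their intersection is a split. If no split is found, abort with an arbitrary answer.

**Lemma 10.** *With high probability, this procedure takes $\tilde O(n/\lambda)$ time and does not abort.*

*Proof.* Step 1 takes $\tilde O(1)$ time per center. Each execution of Step 2 takes $\tilde O(m)$ time, and all but possibly the last occupy $\Omega(m)$ new slots. There are $O(n/\lambda)$ slots. Step 3 runs at most once and takes $\tilde O(\lambda+m)$ time. This proves the time bound.

Two facts hold with high probability at every center that is reached.

- *The proposal satisfies $|Y_G\cap T_c|\ge0.9m$.* Imagine running the procedure without checking the scouts. The proposals are then independent of the scouts. A proposal that violates the inequality contains all their images with probability at most $0.9^b$.
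- *If Step 2 is reached, then for every spreading word $v$, the slot of $yv[j]$ is free for at least $90\%$ of the pairs $(y,j)$.* Otherwise Step 1 would have found an occupied slot, except with probability $0.9^b$.

For $U\subseteq G$ and a word $v$, define
$$f_{U,v}\triangleq\frac1t\sum_{j=1}^t\mathbf 1_{Uv[j]},\qquad\text{so that}\qquad \|f_{U,v}\|_2^2=\frac1{t^2}\sum_{i,j=1}^t\big|Uv[i]\cap Uv[j]\big| .$$
Say that $v$ *spreads* $T_c$ if some $U\subseteq T_c$ with $|U|\ge0.9m$ has $\|f_{U,v}\|_2^2\le128m/\lambda$. We distinguish two cases.

*Case 1: a random word spreads $T_c$ with probability at least $1/2$.* We show that Step 3 is not reached at $c$.

Since $T_c$ is independent of the spreading words, with high probability one of them, say $v$, spreads it. Let $U$ be the corresponding subset, and suppose Step 2 is reached. Put $U'=U\cap Y_G$, so that $|U'|\ge0.8m$. For a slot $P$, let $a_P$ be the sum of $f_{U',v}$ over $P$. The second fact above and the Cauchy–Schwarz inequality give
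$$0.7m\le\sum_{P\text{ free}}a_P\le m,\qquad \sum_Pa_P^2\le\lambda\|f_{U',v}\|_2^2\le128m .$$

When each member draws one time, slot $P$ is reached with probability at least $1-e^{-a_P}\ge a_P/(1+a_P)$. By the Cauchy–Schwarz inequality again, the expected number of free slots reached is at least
$$\frac{(0.7m)^2}{129m}>\frac m{264}.$$
The number itself never exceeds $m$, so it is at least $m/1000$ with probability greater than $1/400$. Step 2 makes $b$ independent trials of this kind, and one succeeds with high probability.

*Case 2: a random word spreads $T_c$ with probability less than $1/2$.* We show that Step 3 finds a split if it is reached at $c$.

The probe words have not been used before, so they are independent of $Y$. The letters act on the collection of translates of $Y_G$. This action is connected. It has at least $\nu/m\ge\lambda$ points, because the translates cover $G$. By Lemma 7, the expected fraction of pairs $(i,j)$ with $Y_Gv[i]=Y_Gv[j]$ is at most
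$$16/\sqrt t+4/\lambda\le16/\lambda .$$
With probability at least $1/4$, a probe word therefore fails to spread $T_c$ and has this fraction at most $64/\lambda$. With high probability, some probe word $v$ has both properties.

Taking $U=Y_G\cap T_c$ in the definition of spreading shows that $\|f_{Y_G,v}\|_2^2>128m/\lambda$. A random triple is thus a hit with probability greater than $128/\lambda$. At most $64/\lambda$ of this probability comes from pairs with $Y_Gv[i]=Y_Gv[j]$. With high probability we obtain $b$ hits, and each gives a split with probability at least $1/2$. ∎

### B. Testing the Remaining Alignments

Suppose the covering is completed without a split. For any $x\in G$ with home $c=xh[j]$, define $\Psi(x)\triangleq\Psi(c)h[j]^{-1}$. This is a translate of $X$ that contains $x$. Let
$$R_0\triangleq\{(x,y):x\in G,\ y\in\Psi(x)\cap H\}.$$
The set $R_0$ has exactly $\nu m$ pairs and is independent of the test words. We can sample from it and test membership in it in $O(\log n)$ time.

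For each test word $w$, draw $b\lceil n/\lambda\rceil$ uniform pairs $(x,y)\in R_0$, and check that

1. the pair $(x,y)$ is matching;
2. the checksums of $x$ and $y$ under $w$ agree;
3. the pair $(xw,yw)$ is matching;
4. $yw\in\Psi(xw)$.

Both $x$ and $y$ belong to $\Psi(x)$, and a failed check exhibits an anchor set containing $x$ but not $y$. In the first three checks, this set is defined by cell lengths or by a checksum. In the fourth, it is $\Psi(xw)w^{-1}$. Any failure thus gives a split of $\Psi(x)$. If no check fails, return "isomorphic." The checks take $\tilde O(n/\lambda)$ time.

It remains to show that some check fails with high probability when $G$ and $H$ are not isomorphic. Let $R$ be the set of matching pairs in $R_0$. If $|R|<\nu m/2$, then each sample fails the first check with probability greater than $1/2$.

Otherwise Lemma 9 applies to $R$. With high probability, one of the $b$ test words makes at least $m\lambda/8192$ pairs fail one of the last three checks. These pairs form a fraction at least $\lambda/(4096n)$ of $R_0$, so with high probability the sample contains one of them. ∎
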